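# The parabolic Alt–Phillips problem for every exponent −2 < γ < 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audrito and Sanz-Perela constructed weak solutions of $\partial_tu-\Delta u=-\frac{d}{du}u_+^\gamma$ as limits of a singular perturbation, for $0<\gamma\le1$ and data in $C_c^{2+\alpha}$. We extend their theorem to the optimal range $-2<\gamma<2$ and to all finite-energy data. For $\gamma<0$ we prove that no energy concentrates on the free boundary. For $\gamma=0$ we prove, without assuming nondegeneracy, that the limit phase in Weiss's solutions of the combustion problem is $\{u>0\}$. For $\gamma>0$ we prove that the free boundary has locally finite $(n+1)$-dimensional parabolic Hausdorff measure.

## 1. Introduction

### Setting

Let $n\ge1$, $Q=\mathbb R^n\times(0,\infty)$, $\gamma\in(-2,2)$ and $\beta=2/(2-\gamma)$. Thus $\beta>1/2$ and $\beta\gamma=2\beta-2$. Put $F_0(z)=z^\gamma$ for $z>0$, $F_0(0)=0$, and
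$$F_\varepsilon(z)=H(z/\varepsilon^\beta)F_0(z),\qquad f_\varepsilon=F_\varepsilon' .$$

**Hypothesis (H).** The function $H$ is nondecreasing, $H(0)=0$, $H>0$ on $(0,\infty)$, and $H=1$ on $[1,\infty)$. We have $F_1\in C^1([0,\infty))$, $f_1$ is Lipschitz, $f_1(0)=0$, and $zf_1(z)\ge F_1(z)$ on $[0,\theta_0]$ for some $\theta_0>0$. If $\gamma=0$, then also $H'>0$ on $(0,1)$.

For $0<\gamma\le1$ this includes the approximations of [AS]. The last condition is the usual one in combustion theory [W2]. The choice $H'(z)=20z^3(1-z)$ on $[0,1]$ works for every $\gamma$.

Let $0\le u_\circ\in H^1(\mathbb R^n)$, $u_\circ\not\equiv0$, and assume
$$E_\circ:=\int e_\circ<\infty,\qquad e_\circ=\tfrac12|\nabla u_\circ|^2+F_0(u_\circ).$$
Let $u_\varepsilon$ solve
$$\partial_tu_\varepsilon-\Delta u_\varepsilon=-f_\varepsilon(u_\varepsilon)\ \text{ in }Q,\qquad u_\varepsilon(0)=u_\circ .\tag{1}$$

For $X=(x_0,t_0)$, write $Q_r(X)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ and $Q_r^-(X)=Q_r(X)\cap\{t<t_0\}$. With $G$ the heat kernel, set
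$$\langle\phi\rangle_s=\int\phi(x,t_0-s)\,G(x-x_0,s)\,dx .$$

### The best previous results

**Positive exponents.** For $0<\gamma\le1$ and $u_\circ\in C_c^{2+\alpha}$, Audrito and Sanz-Perela [AS, Theorem 1.3], extending Phillips [P2] and Weiss [W1], proved that limits of (1) are solutions in the sense of distributions and of domain variations. They obtained convergence of the positivity sets, optimal regularity, nondegeneracy, a Weiss formula and compact support. They also showed that the free boundary is Lebesgue null, with parabolic dimension at most $n+1$. Distributional solutions with $L^1$ data on bounded domains are constructed in [DDS]. For $1\le\gamma<2$ see [AS2, CW].

**Exponent zero.** Following Caffarelli and Vázquez [CV], Weiss [W2] obtained domain variation solutions as pairs $(u,\chi)$ with $\chi\ge\mathbf 1_{\{u>0\}}$; see [LMZ] for a recent account. In the stationary case, Kriventsov and Weiss [KW] proved that $\chi=\mathbf 1_{\{u>0\}}$ unless $u\equiv0$. The results of [AS] extend to $\gamma=0$ under an assumed uniform nondegeneracy of $u_\varepsilon$.

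**Negative exponents.** De Silva and Savin [DS] developed the theory of elliptic minimizers. I know of no construction of parabolic domain variation solutions.

### Main theorem

**Theorem.** Let $-2<\gamma<2$, and let $H$ and $u_\circ$ be as above. Every sequence $\varepsilon\to0$ has a subsequence along which $u_j=u_{\varepsilon_j}$ converges locally uniformly in $Q$ to some $u\ge0$. Put
$$\Omega=\{u>0\}\subset Q,\qquad \Gamma=Q\cap\partial\Omega,\qquad e=\tfrac12|\nabla u|^2+F_0(u).$$
For each $\tau>0$ the following hold, with positive constants $C,c,r_0$ depending only on $n,\gamma,H,u_\circ,\tau$.

**(a) Equation.** We have $u\in C([0,\infty);L^2)$, $u(0)=u_\circ$, and $\int e(\cdot,t)+\int_0^t\!\int(\partial_tu)^2\le E_\circ$ for all $t$. In $\Omega$, $u$ is smooth and $\partial_tu-\Delta u=-\gamma u^{\gamma-1}$. For all $\Phi\in C_c^\infty(Q;\mathbb R^n)$,
$$\int_Q\big(|\nabla u|^2+2F_0(u)\big)\operatorname{div}\Phi-2\nabla u\cdot D\Phi\,\nabla u-2\,\partial_tu\,\nabla u\cdot\Phi=0.\tag{2}$$
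If $\gamma>0$, then $u^{\gamma-1}\mathbf 1_\Omega\in L^1_{\rm loc}(Q)$ and $\partial_tu-\Delta u=-\gamma u^{\gamma-1}\mathbf 1_\Omega$ in distributions.

**(b) Convergence.** We have $\nabla u_j\to\nabla u$ in $L^2_{\rm loc}(Q)$, and
$$F_{\varepsilon_j}(u_j)\to F_0(u),\qquad H(u_j/\varepsilon_j^\beta)\to\mathbf 1_\Omega\qquad\text{in }L^1_{\rm loc}(Q).$$
For every $\theta>0$, the sets $\{u_j\ge\theta\varepsilon_j^\beta\}$ converge to $\overline\Omega$ in the local Hausdorff (Kuratowski) sense in $Q$.

**(c) Optimal regularity.** For $t\ge\tau$, $\ u+|\nabla u^{1/\beta}|+|\partial_tu^{2/\beta}|\le C$.

**(d) Density and nondegeneracy.** We have $|\Gamma|=0$. For $t_0\ge\tau$ and $r\le r_0$,
$$|\Omega\cap Q_r^-(X)|\ge cr^{n+2}\quad\text{if }X\in\Gamma,\tag{3}$$
$$\sup_{Q_r^-(X)}u\ge cr^\beta\quad\text{if }X\in\overline\Omega\text{ and }\gamma\ne0,\tag{4}$$
$$\sup_{Q_{Cr}^-(X)}u\ge cr\left(\frac{|Q_r^-(X)\setminus\Omega|}{|Q_r^-(X)|}\right)^{\frac{n+2}2}\quad\text{if }X\in\Gamma\text{ and }\gamma=0.\tag{5}$$
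If $\gamma=0$, there is no $X\in\Gamma$ at which $u$ vanishes to infinite order, meaning $\sup_{Q_r^-(X)}u=O(r^k)$ for all $k$.

**(e) Weiss formula.** For every $X\in Q$, the function $W(s)=s^{1-\beta}\langle e\rangle_s-\frac\beta4s^{-\beta}\langle u^2\rangle_s$ satisfies, in distributions on $(0,t_0)$,
$$W'(s)\ge\tfrac14s^{-1-\beta}\big\langle\big((x-x_0)\cdot\nabla u+2(t-t_0)\partial_tu-\beta u\big)^2\big\rangle_s .$$

**(f) Support.** The set $\Omega\cap\{t\ge\tau\}$ is bounded. If $u_\circ$ has compact support, then $\Omega$ is bounded.

**(g) Size of the free boundary.** If $\gamma>0$ and $r\le r_0$, then $\Gamma\cap\{t\ge\tau\}$ can be covered by $Cr^{-n-1}$ cylinders $Q_r$. In particular, it has finite $(n+1)$-dimensional parabolic Hausdorff measure.

The Weiss functional of [AS] equals $2\int_1^4\kappa^{\beta-1}W(\kappa r^2)\,d\kappa$, so (e) implies their monotonicity formula.

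### What is new

The main new cases are $-2<\gamma<0$ and $\gamma=0$. In the range of [AS], the theorem allows all finite-energy data, and (g) upgrades their dimension bound to a measure bound.

The range of exponents is optimal. For $\gamma\ge2$, the strong maximum principle excludes a free boundary. For $\gamma\le-2$ there are no nontrivial finite-energy data, since the coarea formula and the isoperimetric inequality give
$$E_\circ\ge\sqrt2\int_0^\infty z^{\gamma/2}\operatorname{Per}\{u_\circ>z\}\,dz=\infty .$$

Three statements of [AS] change form in this generality.

- Pointwise estimates require $t\ge\tau$, since the data may be unbounded.
- For $\gamma\le0$, the function $u^{\gamma-1}\mathbf 1_\Omega$ is not locally integrable even for the half-space solution, so the free boundary condition is expressed by (2).
- For $\gamma=0$, I prove (5) and finite order of vanishing, and do not claim (4). The stationary wedges $\alpha|x_1|$ with $\alpha$ small rule out a purely local estimate of that form.

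## 2. Uniform regularity

Fix $0<\tau<T$ and let $\varepsilon\le1$. Constants may depend on $T$ until (f) is proved, but never on $\varepsilon$. We freely use estimates with $\tau/2$ in place of $\tau$.

By (H),
$$0\le F_\varepsilon\le F_0,\qquad zf_\varepsilon\ge\gamma F_\varepsilon,\qquad F_\varepsilon+(z+\varepsilon^\beta)|f_\varepsilon|\le C(z+\varepsilon^\beta)^\gamma.\tag{6}$$
The rescaling $r^{-\beta}u_\varepsilon(x_0+rx,t_0+r^2t)$ solves the equation with parameter $\varepsilon/r$.

Since $f_\varepsilon$ is Lipschitz, standard theory gives a unique solution $u_\varepsilon\in C([0,\infty);H^1)$. It is positive and classical in $Q$, with $\nabla u_\varepsilon\in W^{2,1}_{p,\rm loc}$ for all $p<\infty$. For fixed $\varepsilon$ and $t\in[\tau,T]$, the functions $\nabla u_\varepsilon$, $D^2u_\varepsilon$, $\partial_tu_\varepsilon$ are bounded, and $\nabla u_\varepsilon\to0$ uniformly as $|x|\to\infty$.

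As $-f_\varepsilon\le2$ on $[1,\infty)$, comparison gives $u_\varepsilon\le1+2t+e^{t\Delta}u_\circ\le C$ for $t\in[\tau,T]$. Put
$$e_\varepsilon=\tfrac12|\nabla u_\varepsilon|^2+F_\varepsilon(u_\varepsilon),\qquad S_\varepsilon=e_\varepsilon\,\mathrm{Id}-\nabla u_\varepsilon\otimes\nabla u_\varepsilon .$$
Then
$$\int e_\varepsilon(\cdot,t)+\int_0^t\!\!\int(\partial_tu_\varepsilon)^2\le E_\circ,\tag{7}$$
$$\partial_te_\varepsilon=\operatorname{div}(\partial_tu_\varepsilon\nabla u_\varepsilon)-(\partial_tu_\varepsilon)^2,\qquad \operatorname{div}S_\varepsilon=-\partial_tu_\varepsilon\nabla u_\varepsilon.\tag{8}$$

Set $\sigma=(2-|\gamma|)/4$ and $m=1+\gamma/2-\sigma$. Then $\max(\gamma,0)<m\le2-2\sigma$.

The next estimate is of the type used by Modica [Mo] and Phillips [P2], but it needs no gradient bound on the data. The exact constant $2$ will be essential.

**Lemma 1.** For $t\in[\tau,T]$, $\ |\nabla u_\varepsilon|^2\le2F_\varepsilon(u_\varepsilon)+Cu_\varepsilon^m$.

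*Proof.* Drop the index $\varepsilon$. Let $M$ be the uniform bound for $u$ on $[\tau/2,T]$. Put $A^2=M^{2\sigma}/\sigma$ and $a(t)=A(t-\tau/2)^{-1/2}$. For $\delta>0$, let $k(z,a)$ solve
$$k_z=2z^{-\sigma}\sqrt{2a^{-2}F(z)+k},\qquad k(0,a)=\delta .$$
This is a regular ODE in the variable $z^{1-\sigma}$. Its solution is global, is $C^1$ and nonincreasing in $a$, and satisfies $\sqrt k\ge z^{1-\sigma}$. Set $g(z,t)=a(t)^2k(z,a(t))$ and $q=\sqrt{2F+g}$. For $z>0$,
$$g_z=2az^{-\sigma}q,\qquad g_t\ge-a^2g/A^2,\qquad q^3\ge az^{1-\sigma}g,$$
$$q^2g_{zz}=g_z(f+g_z/2)-2a\sigma z^{-\sigma-1}q^3 .$$

The function $\psi=|\nabla u|^2-2F(u)-g(u,t)$ satisfies
$$(\partial_t-\Delta)\psi=-2|D^2u|^2+2f^2+fg_z+g_{zz}|\nabla u|^2-g_t,$$
and the right side is continuous. Since $g\ge a^2\delta$, we have $\psi<0$ for $t$ near $\tau/2$ and for $|x|$ large.

Suppose that $\psi$ has a zero, and take one with least time. There $|\nabla u|=q>0$ and $\nabla\psi=0$. Hence $D^2u\,\nabla u=(f+g_z/2)\nabla u$, so $|D^2u|^2\ge(f+g_z/2)^2$. At this point,
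$$(\partial_t-\Delta)\psi\le-2a\sigma u^{-\sigma-1}q^3-g_t\le a^2g\,(A^{-2}-2\sigma u^{-2\sigma})<0 .$$
Thus $\psi$ is strictly subcaloric nearby, which contradicts the mean value inequality. So $\psi<0$ throughout.

Finally, $g$ is increasing in $z$ and $q\le\sqrt{2F_0}+\sqrt g$. Integrating the formula for $g_z$ gives
$$g\le a^2\delta+Caz^m+Caz^{1-\sigma}\sqrt g .$$
Hence $g\le2a^2\delta+Caz^m+Ca^2z^{2-2\sigma}$. Let $\delta\to0$. ∎

**Lemma 2.** The function $v_\varepsilon=(u_\varepsilon+\varepsilon^\beta)^{1/\beta}$ satisfies
$$|v_\varepsilon(x,t)-v_\varepsilon(y,t')|\le C\big(|x-y|+|t-t'|^{1/2}\big)\qquad(t,t'\in[\tau,T]).$$

*Proof.* Lemma 1 and (6) give $|\nabla v_\varepsilon|\le C$. Since $v_\varepsilon^2=(u_\varepsilon+\varepsilon^\beta)^{2-\gamma}$, they also give $|(\partial_t-\Delta)v_\varepsilon^2|\le C$. By Duhamel's formula and the spatial Lipschitz bound,
$$|v_\varepsilon(x,t+s)^2-v_\varepsilon(x,t)^2|\le C\big(v_\varepsilon(x,t)\sqrt s+s\big).$$
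If $v_\varepsilon(x,t)\ge\sqrt s$, divide by $v_\varepsilon(x,t)$. Otherwise both values of $v_\varepsilon$ are at most $C\sqrt s$. ∎

## 3. Monotonicity and energy density

Fix $X\in Q$. For $0<s\le t_0$, define the continuous functions
$$\mathcal E_\varepsilon(s)=s^{1-\beta}\langle e_\varepsilon\rangle_s,\qquad I_\varepsilon(s)=s^{-\beta}\langle u_\varepsilon^2\rangle_s,\qquad W_\varepsilon=\mathcal E_\varepsilon-\tfrac\beta4I_\varepsilon .$$
We recall the computation behind the formulas of Weiss [W1, W2] and Struwe [St]. Let $0\le b\le\beta$, $\ell=\log s$, $d\mu=G(y,1)\,dy$, and
$$U(y,\ell)=s^{-b/2}u_\varepsilon(x_0+\sqrt s\,y,\,t_0-s),\qquad V(z,\ell)=s^{1-b}F_\varepsilon(s^{b/2}z).$$
Then $U_\ell=-\Delta U+\frac y2\cdot\nabla U-\frac b2U+V_z(U,\ell)$. By (6), $V_\ell\ge(1-b/\beta)V\ge0$. Integration by parts gives
$$\frac d{d\ell}\int\Big(\tfrac12|\nabla U|^2+V(U,\ell)-\tfrac b4U^2\Big)d\mu\ \ge\ \int U_\ell^2\,d\mu.\tag{9}$$
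For $b=\beta$ the integral on the left is $W_\varepsilon$, and (9) is inequality (e) for $u_\varepsilon$. For $b=0$, (9) shows that $s\langle e_\varepsilon\rangle_s$ is nondecreasing.

The following clearing-out lemma, in the spirit of [I], replaces the maximum principle proof of nondegeneracy in [AS], which needs $\gamma>0$.

**Lemma 3.** For each $\theta>0$ there are $\eta>0$ and $K\ge1$, depending only on $n,\gamma,H,\theta$, such that $u_\varepsilon(X)\ge\theta\varepsilon^\beta$ implies
$$\mathcal E_\varepsilon(s)+I_\varepsilon(s)\ge\eta\qquad\text{for }K\varepsilon^2\le s\le t_0 .$$

*Proof.* Rescale to $\varepsilon=1$ and drop the index. For $\Psi\ge0$ continuous on $[0,\infty)$ and positive on $(0,\infty)$, let
$$\mathfrak m(\Psi)=\inf\Big\{\int\big(\tfrac12|\nabla w|^2+\Psi(w)\big)d\mu:\ w\ge0,\ \int w^2d\mu=1\Big\}.$$
The compact embedding $H^1(\mu)\subset L^2(\mu)$ and Fatou's lemma show that $\mathfrak m(\Psi)>0$, and that $\mathfrak m(\kappa\Psi)\to\infty$ as $\kappa\to\infty$.

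Let $L=\operatorname{Lip}f_1$, $B=1+\beta/4$, $\theta_2=e^{-L}\theta$ and $c_2=\theta_2^2\,\mathfrak m\big(\theta_2^{-2}F_1(\theta_2\,\cdot)\big)$. Choose $\theta_1\in(0,\theta_2)$ with $B\theta_1^2<c_2$. Then choose $\eta\in(0,\theta_1^2)$ so small that
$$\mathfrak m\big(\eta^{\gamma/2-1}H(\theta_1\,\cdot)F_0\big)\ge B,$$
and define $K$ by $\eta K^\beta=\theta_1^2$.

Suppose that $\mathcal E(s_0)+I(s_0)<\eta$ for some $s_0\in[K,t_0]$. Then $W<\eta$ on $(0,s_0]$. If $I(s)=\eta$ for some $s\in[K,s_0]$, write $u(x_0+\sqrt s\,y,t_0-s)=(\eta s^\beta)^{1/2}w(y)$. Then $\int w^2d\mu=1$ and $(\eta s^\beta)^{1/2}\ge\theta_1$, so
$$\mathcal E(s)\ge\eta\int\Big(\tfrac12|\nabla w|^2+\eta^{\gamma/2-1}H(\theta_1w)F_0(w)\Big)d\mu\ge B\eta .$$
This gives $W(s)\ge\eta$, which is impossible. By continuity $I(K)<\eta$, and so $\mathcal E(K)<B\eta$. Equivalently,
$$\langle u^2\rangle_K<\theta_1^2,\qquad K\langle e\rangle_K<B\theta_1^2<c_2 .$$

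By (9) with $b=0$, we have $s\langle e\rangle_s<c_2$ for $s\in[1,K]$. The definition of $c_2$ then excludes $\langle u^2\rangle_s=\theta_2^2$ for these $s$. Hence $\langle u^2\rangle_1<\theta_2^2$. Since $\partial_tu-\Delta u\le Lu$, we get $u(X)\le e^L\langle u\rangle_1<\theta$. ∎

**Lemma 4.** For $t\in[\tau,T]$, $y\in\mathbb R^n$ and $r>0$,
$$\int\big(e_\varepsilon+r^{-2}u_\varepsilon^2\big)(x,t)\,G(x-y,r^2)\,dx\le Cr^{-2}\big(r+v_\varepsilon(y,t)\big)^{2\beta}.$$

*Proof.* Take $X=(y,t+r^2)$. Since $1-\beta-n/2<0$,
$$W_\varepsilon(r^2)\le W_\varepsilon(t_0)\le t_0^{1-\beta-n/2}E_\circ\le C .$$
Lemma 2 gives $I_\varepsilon(r^2)\le C(1+v_\varepsilon(y,t)/r)^{2\beta}$. The integral in the statement equals $r^{2\beta-2}\big(W_\varepsilon+(1+\frac\beta4)I_\varepsilon\big)(r^2)$. ∎

**Lemma 5.** For each $\theta>0$ there are $\lambda\in(0,1/4)$ and $c>0$ with the following property. Suppose that $t_0\in[\tau,T]$, $K\varepsilon^2/\lambda\le r^2\le\tau$, $u_\varepsilon(X)\ge\theta\varepsilon^\beta$ and $v_\varepsilon(X)\le r$. Then
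$$\int_{B_r(x_0)}\big(e_\varepsilon+r^{-2}u_\varepsilon^2\big)(x,t_0-s)\,dx\ge cr^{n+\beta\gamma}\qquad\text{for }\lambda r^2\le s\le2\lambda r^2 .$$

*Proof.* For $s\le r^2/2$ and $|x|\ge r$ we have $G(x,s)\le(r^2/s)^{n/2}e^{-r^2/(8s)}G(x,r^2)$. Also $v_\varepsilon(x_0,t_0-s)\le Cr$. By Lemma 4, the region outside $B_r(x_0)$ therefore contributes at most
$$C(r^2/s)^{\beta+n/2}e^{-r^2/(8s)}$$
to $\mathcal E_\varepsilon(s)+I_\varepsilon(s)$. Choose $\lambda$ so that this is at most $\eta/2$ for $s\le2\lambda r^2$. By Lemma 3 the ball contributes at least $\eta/2$, which gives the claim. ∎

## 4. The limit, its support and its regularity

By Lemma 2, a subsequence $u_j$ converges locally uniformly in $Q$ to some $u$. The function $v=u^{1/\beta}$ satisfies the bound of Lemma 2. On compact subsets of $\Omega$ we have $f_{\varepsilon_j}(u_j)=\gamma u_j^{\gamma-1}$ for large $j$, so the convergence is smooth there. This gives the equation in $\Omega$, and
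$$|\nabla u|^2\le2u^\gamma+Cu^m\le Cu^\gamma\qquad\text{in }\Omega\cap\{\tau\le t\le T\}.\tag{10}$$

By (7), $\|u_j(t)-u_j(t')\|_{L^2}^2\le E_\circ|t-t'|$ and $\partial_tu_j\rightharpoonup\partial_tu$ in $L^2(Q)$. Fatou's lemma and lower semicontinuity give the continuity in $L^2$, the initial condition and the energy inequality in (a).

**Proof of (f).** Let $X\in\Omega$. Lemma 3, with $\theta=1$, $s=t_0$ and $j$ large, gives
$$\eta\le\int\big(t_0^{1-\beta}e_\circ+t_0^{-\beta}u_\circ^2\big)\,G(x-x_0,t_0)\,dx .$$
The right side tends to zero as $t_0\to\infty$, uniformly in $x_0$, because $1-\beta-n/2<0$. It also tends to zero as $|x_0|\to\infty$, uniformly for $t_0\in[\tau,T]$. If $u_\circ$ has compact support, the latter convergence is uniform for $t_0\in(0,T]$. This proves (f). From now on $T$ is fixed beyond the extinction time.

**Proof of (c).** Only the time derivative remains. Let $X\in\Omega$ with $t_0\ge\tau$, and let $r=cv(X)$ with $c$ small. Then $v$ is comparable to $r$ on $Q_r^-(X)$. Rescaling and interior estimates give $|\partial_tu(X)|\le Cv(X)^{\beta-2}$, that is, $|\partial_tv^2|\le C$. Since $v^2$ is continuous and vanishes outside $\Omega$, it is Lipschitz in $t$. ∎

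## 5. Energy does not concentrate

For $\gamma<0$, uniform convergence does not control $F_\varepsilon(u_\varepsilon)$ near $\{u=0\}$. We use instead that $S_\varepsilon$ is bounded below, by Lemma 1. The next lemma and its proof are a form of Serre's compensated integrability [Se]. For a related use of the stress tensor in phase transitions, see [DP].

**Lemma 6.** Let $A$ be a compactly supported $C^1$ field of symmetric matrices on $\mathbb R^n$, with $A\ge\varphi\,\mathrm{Id}$ and $\varphi\ge0$. For every bounded measurable set $E$,
$$\int_E\varphi\le C_n|E|^{1/n}\int|\operatorname{div}A| .$$

*Proof.* Assume $|E|>0$ and choose $R$ with $|B_R|=|E|$. By Brenier's theorem [B], there is a convex $R$-Lipschitz function $\phi$ on $\mathbb R^n$ whose gradient pushes $\mathbf 1_E\,dx$ forward to $\mathbf 1_{B_R}dx$. By McCann's Jacobian equation [Mc], its Alexandrov Hessian has determinant $1$ a.e. on $E$. Its trace there is therefore at least $n$.

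The distributional Hessian $D^2\phi$ is a nonnegative matrix measure whose absolutely continuous part is the Alexandrov Hessian. Hence
$$n\int_E\varphi\le\int A:D^2\phi=-\int\operatorname{div}A\cdot\nabla\phi\le R\int|\operatorname{div}A| .\qquad∎$$

**Lemma 7.** Let $D=B\times J$ be a bounded open cylinder, and let $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$. Let $u_\varepsilon>0$ be any classical solution of the equation in (1) on $D$ with $\sup_{t\in J}\int_Be_\varepsilon\le\Lambda$. For $\varepsilon^\beta\le\delta\le1$, put
$$R_\delta=\delta\int_{\{u_\varepsilon\ge\delta\}}\zeta u_\varepsilon^{\gamma-1}.$$
Then
$$\int_{\{u_\varepsilon<\delta\}}\zeta\big(|\nabla u_\varepsilon|^2+u_\varepsilon f_\varepsilon(u_\varepsilon)\big)\le C\delta-\gamma R_\delta.\tag{11}$$
If moreover $\gamma<0$ and $|\nabla u_\varepsilon|^2\le2F_\varepsilon(u_\varepsilon)+2\Lambda$ in $D$, then
$$\int_{\{u_\varepsilon<\delta\}}\zeta e_\varepsilon\le C\big(\delta+\delta^{|\gamma|/n}+R_\delta\big).\tag{12}$$
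Here $C$ depends only on $n,\gamma,H,\Lambda,\zeta,D$.

*Proof.* Drop the index $\varepsilon$. Testing the first identity in (8) with the square of a cutoff gives $\int_{\operatorname{supp}\zeta}(\partial_tu)^2\le C$. Now test the equation with $\zeta\min(u,\delta)$. The left side of (11) equals
$$-\gamma R_\delta-\int\min(u,\delta)\,(\zeta\,\partial_tu+\nabla u\cdot\nabla\zeta),$$
which proves (11).

Let $\gamma<0$, and set $\xi=F(u)-\frac12|\nabla u|^2\ge-\Lambda$. This is the least eigenvalue of $S$. Let
$$E=\{(x,t)\in D:\ \theta_0\varepsilon^\beta<u<\delta\}.$$
On $E$ we have $F(u)\ge H(\theta_0)\delta^\gamma$. Hence each time slice of $E$ has measure at most $C\delta^{|\gamma|}$.

Apply Lemma 6 on each slice, with $A=\zeta(S+\Lambda\,\mathrm{Id})$ and $\varphi=\zeta(\xi+\Lambda)\ge\zeta\xi_+$. Integrating in time and using (8),
$$\int_E\zeta\xi_+\le C\delta^{|\gamma|/n}\int\Big(\zeta|\partial_tu||\nabla u|+|\nabla\zeta|(e+\Lambda)\Big)\le C\delta^{|\gamma|/n}.\tag{13}$$

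We claim that on $\{u<\delta\}$,
$$(1+\gamma/2)\,e\le|\nabla u|^2+uf(u)+2\xi_+\mathbf 1_E .$$
Where $u\le\theta_0\varepsilon^\beta$, this follows from $uf\ge F$. On $E$ it follows from $uf\ge\gamma F$ and the identity
$$(1+\gamma/2)\,e=|\nabla u|^2+\gamma F(u)+(1-\gamma/2)\,\xi .$$
Since $\gamma>-2$, the claim together with (11) and (13) gives (12). ∎

**Corollary 8.** For every $\gamma\in(-2,2)$, $\nabla u_j\to\nabla u$ in $L^2_{\rm loc}(Q)$. If $\gamma\ne0$, then $F_{\varepsilon_j}(u_j)\to F_0(u)$ in $L^1_{\rm loc}(Q)$.

*Proof.* Fix a compact set $\mathcal K\subset Q$ and a cutoff $\zeta$ equal to $1$ on it. Lemma 7 applies to $u_j$, by (7) and Lemma 1. Both convergences are uniform on $\mathcal K\cap\{u\ge\delta/2\}$.

The remaining set $\mathcal K_\delta=\mathcal K\cap\{u<\delta/2\}$ lies in $\{u_j<\delta\}$ for large $j$. Also $\int_{\mathcal K_\delta}e\to0$ as $\delta\to0$. So it suffices to show that the corresponding integrals for $u_j$ over $\mathcal K_\delta$ are small.

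If $\gamma\ge0$, then $f_\varepsilon\ge0$, and (11) gives $\int_{\mathcal K_\delta}|\nabla u_j|^2\le C\delta$. If $\gamma>0$, we also have $F_{\varepsilon_j}(u_j)\le\delta^\gamma$ on $\mathcal K_\delta$. If $\gamma<0$, use (12) and
$$\limsup_{j\to\infty}R_\delta\le\int_{\{u\ge\delta\}}\zeta\,\frac\delta u\,F_0(u).$$
The last integral tends to $0$ with $\delta$ by dominated convergence, since $F_0(u)\in L^1_{\rm loc}(Q)$. ∎

## 6. The limit phase for γ = 0

In this section $\gamma=0$ and $\beta=1$. Write $\chi_j=H(u_j/\varepsilon_j)$ and $f_j=f_{\varepsilon_j}(u_j)\ge0$.

We first recall the compactness of $\chi_j$, which is due to Weiss [W2]. Testing (1) with a cutoff shows that $f_j$ is bounded in $L^1_{\rm loc}(Q)$. By Lemma 1,
$$|\nabla\chi_j|\le Cf_j\qquad\text{for }t\in[\tau,T].\tag{14}$$
Let $\omega_\delta$ be a spatial mollifier. By (14), $\chi_j*\omega_\delta-\chi_j=O(\delta)$ in $L^1_{\rm loc}$, uniformly in $j$.

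For fixed $\delta$, (7) and (8) show that $e_{\varepsilon_j}*\omega_\delta$ is bounded in $W^{1,1}_{\rm loc}(Q)$. Since $|\nabla u_j|^2$ converges in $L^1_{\rm loc}$, the sequence $\chi_j*\omega_\delta$ is precompact in $L^1_{\rm loc}$. Thus, along a subsequence, $\chi_j\to\chi$ in $L^1_{\rm loc}(Q)$.

For each $a\in(0,1/2)$ we have $f_j\ge c_a/\varepsilon_j$ on $\{a\le u_j/\varepsilon_j\le1-a\}$. The measure of this set therefore tends locally to zero, and so $\chi\in\{0,1\}$ a.e. Clearly $\chi=1$ on $\Omega$.

To identify $\chi$ we use a frequency function, an idea taken from [W2, W3, KW]. The frequency bound does not directly give a doubling inequality. We obtain doubling from the dissipation term in (9).

**Lemma 9.** Let $X\in Q$, and suppose that $|Q_r^-(X)\cap\{\chi=0\}|=o(r^{n+2})$ as $r\to0$. Then $u$ does not vanish to infinite order at $X$.

*Proof.* Primes denote derivatives in $\ell=\log s$, for $\ell<\log t_0$. Put $h_j=I_{\varepsilon_j}^{1/2}=\|U\|_{L^2(\mu)}$. By (9), $W_{\varepsilon_j}'\ge(h_j')^2$. Equation (1) gives
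$$(h_j^2)'=2\big\langle|\nabla u_j|^2+u_jf_j\big\rangle_s-h_j^2 .$$
Since $u_jf_j\ge0$ and $\chi_j\le1$, it follows that $W_{\varepsilon_j}-1\le\frac14(h_j^2)'$.

Define
$$h=\big(s^{-1}\langle u^2\rangle_s\big)^{1/2},\qquad w=\big\langle\tfrac12|\nabla u|^2+\chi\big\rangle_s-\tfrac14h^2-1 .$$
Then $h_j\to h$ locally uniformly and $W_{\varepsilon_j}-1\to w$ in $L^1_{\rm loc}$. Hence $h\in H^1_{\rm loc}$, and
$$w'\ge(h')^2\ \text{ in distributions},\qquad 2w\le hh'\ \text{ a.e.}\tag{15}$$
We use the nondecreasing left-continuous representative of $w$.

Suppose that $u$ vanishes to infinite order at $X$. Splitting the integral at $|x-x_0|=s^{1/4}$ shows that
$$h(\ell)=O(e^{k\ell})\quad\text{as }\ell\to-\infty,\ \text{for every }k.\tag{16}$$
The density assumption gives $\frac1s\int_s^{2s}\langle\chi\rangle_{s'}\,ds'\to1$ as $s\to0$. Thus $w(-\infty)\ge0$, and so $w\ge0$. By (15), $h$ is nondecreasing.

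Since $u(t)\to u_\circ\ne0$ in $L^2$ as $t\to0$, there is $\ell_1<\log t_0$ with $h(\ell_1)>0$. On the interval $J=\{\ell\le\ell_1:h(\ell)>0\}$, (15) gives
$$(w/h^2)'\ge h^{-3}h'\,(hh'-2w)\ge0 .$$
So $w\le Nh^2$ on $J$, for some $N>0$. Put $d=1/(4N)$. For $\ell\in J$, using (15) and $w\ge0$,
$$h(\ell)-h(\ell-d)\le\Big(d\int_{\ell-d}^\ell(h')^2\Big)^{1/2}\le\big(d\,w(\ell)\big)^{1/2}\le\tfrac12h(\ell).$$
By induction, $h(\ell_1-id)\ge2^{-i}h(\ell_1)$ for all $i\in\mathbb N$. This contradicts (16). ∎

**Proposition 10.** $\chi=\mathbf 1_\Omega$ a.e. in $Q$.

*Proof.* Otherwise the set $\{\chi=1,\ u=0\}$ has positive measure. It then has a point $X$ of density one with respect to parabolic cylinders. Let $M(r)=\sup_{Q_r^-(X)}u$. Since $u$ is nonnegative and subcaloric, the local maximum estimate gives
$$M(r/2)\le\frac C{|Q_r^-|}\int_{Q_r^-(X)}u\le C\,\frac{|\Omega\cap Q_r^-(X)|}{|Q_r^-|}\,M(r).$$
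The coefficient of $M(r)$ tends to zero with $r$. Iterating, $u$ vanishes to infinite order at $X$. This contradicts Lemma 9. ∎

Together with Corollary 8, this shows that for every $\gamma\in(-2,2)$,
$$\nabla u_j\to\nabla u\ \text{ in }L^2_{\rm loc}(Q),\qquad F_{\varepsilon_j}(u_j)\to F_0(u)\ \text{ in }L^1_{\rm loc}(Q).\tag{17}$$

## 7. Completion of the proof

### Parts (a) and (e)

Identity (2) follows from the second identity in (8), from (17), and from the weak convergence of $\partial_tu_j$.

By (17), (7) and the decay of $G$, we have $W_{\varepsilon_j}\to W$ in $L^1_{\rm loc}(0,t_0)$. Then (e) follows from (9) by weak lower semicontinuity.

Let $\gamma>0$. The functions $f_{\varepsilon_j}(u_j)$ are nonnegative, and bounded in $L^1_{\rm loc}$ by (1). Fatou's lemma gives $u^{\gamma-1}\mathbf 1_\Omega\in L^1_{\rm loc}$. For $\varphi\in C_c^\infty(Q)$, test the equation in $\Omega$ with $\varphi\min\{1,(u/\delta-1)_+\}$. By (10), the term containing the derivative of the truncation is at most
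$$\frac1\delta\int_{\{\delta<u<2\delta\}}|\varphi||\nabla u|^2\le C\int_{\{0<u<2\delta\}}|\varphi|\,u^{\gamma-1}.$$
This tends to zero with $\delta$, and the distributional equation follows.

### Part (b)

By locally uniform convergence, each point of $\overline\Omega\cap Q$ is a limit of points $X_j\in\{u_j\ge\theta\varepsilon_j^\beta\}$.

Conversely, suppose that such points accumulate at some $X\in Q\setminus\overline\Omega$. Then $v_{\varepsilon_j}(X_j)\to0$ along a subsequence. By (17), $e_{\varepsilon_j}+u_j^2\to0$ in $L^1$ near $X$. This contradicts Lemma 5 for a small fixed $r$, and proves the convergence of the sets.

Since $\theta$ is arbitrary, $H(u_j/\varepsilon_j^\beta)\to\mathbf 1_\Omega$ pointwise in $Q\setminus\Gamma$. We show next that $|\Gamma|=0$, which with (17) completes (b).

### Part (d)

Pass to a subsequence such that $e_{\varepsilon_j}(\cdot,t)\to e(\cdot,t)$ in $L^1_{\rm loc}(\mathbb R^n)$ for all $t$ outside a null set $\mathcal N$. Let $X\in\overline\Omega$ with $t_0\ge\tau$, and let $r$ be small. If $v(X)\ge r$, then (4) is trivial. So assume $v(X)<r$.

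On $Q_r^-(X)$ we have $v\le Cr$, and hence $r^{-2}u^2=r^{-2}v^2F_0(u)\le CF_0(u)$. Also $e\le CF_0(u)$, by (10). Apply Lemma 5 with $\theta=1$ at points $X_j\to X$, and pass to the limit:
$$\int_{B_r(x_0)}F_0(u)(x,t_0-s)\,dx\ge cr^{n+\beta\gamma}\qquad(\lambda r^2<s<2\lambda r^2,\ \ t_0-s\notin\mathcal N).\tag{18}$$
For $\gamma>0$ this gives (4). For $\gamma=0$ it gives (3).

Let $\gamma<0$, and suppose that $\sup_{Q_{2r}^-(X)}u<\delta r^\beta$ with $\delta\le1$. On $D=Q_2^-(0)$, consider
$$\tilde u_j(x,t)=r^{-\beta}u_j(x_0+rx,t_0+r^2t).$$
For large $j$, these functions satisfy both hypotheses of Lemma 7, with $\Lambda$ independent of $r$ and $X$. The energy bound follows from Lemma 4. The gradient bound follows from Lemma 1, because $r^{2-2\beta}\le1$.

For large $j$ we also have $\tilde u_j<\delta$ on $D$, so $R_\delta=0$. Fix $\zeta\in C_c^\infty(D)$ equal to $1$ on $B_1\times[-2\lambda,-\lambda]$. Then (12), (17) and (18) give
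$$c\le C\big(\delta+\delta^{|\gamma|/n}\big).$$
So $\delta$ is bounded below, which proves (4).

For $\gamma\ne0$, (4) at radius $r/2$ and the parabolic Lipschitz bound for $v$ produce a backward cylinder of radius $cr$ inside $\Omega\cap Q_r^-(X)$. Thus (3) holds for all $\gamma$. Since $\Gamma\cap\Omega=\emptyset$, the set $\Gamma$ has no parabolic density points. Hence $|\Gamma|=0$.

It remains to prove the last two assertions for $\gamma=0$. Let $X\in\Gamma$, $R=\lambda^{-1/2}$ and $B=B_{Rr}(x_0)$. Put
$$A_s=\{x\in B:\ u(x,t_0-s)>0\},\qquad \Theta=\frac{|Q_r^-(X)\setminus\Omega|}{|Q_r^-(X)|}.$$
Applying (18) at radius $(2s/(3\lambda))^{1/2}$ gives $|A_s|\ge cs^{n/2}$ for a.e. $s<r^2$.

Test (1) with a cutoff that equals $1$ on $Q^-_{Rr}(X)$ and vanishes near the parabolic boundary of $Q^-_{2Rr}(X)$. Together with (14) and Proposition 10, this gives
$$\int_0^{r^2}\operatorname{Per}(A_s;B)\,ds\le C\liminf_j\int_{Q^-_{Rr}(X)}f_j\le Cr^n\sup_{Q^-_{2Rr}(X)}u .$$
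The Poincaré inequality in $BV$ gives $|A_s|\,|B\setminus A_s|\le Cr^{n+1}\operatorname{Per}(A_s;B)$. Integrate this over $\Theta r^2/2<s<r^2$. These times carry at least half of the measure of $Q_r^-(X)\setminus\Omega$, so
$$c\,\Theta^{n/2+1}r^{2n+2}\le Cr^{2n+1}\sup_{Q^-_{2Rr}(X)}u .$$
This is (5). If $u$ vanished to infinite order at $X$, then (5) would force $\Theta\to0$ as $r\to0$. That contradicts Lemma 9.

### Part (g)

We adapt the elliptic argument of Phillips [P1]. Let $\gamma>0$, so that $\beta>1$, and put $p=\beta v/\sqrt2$. In $\Omega$,
$$\Delta p-\partial_tp=(\beta-1)\,\frac{1-|\nabla p|^2}{p}.$$
Since $m-\gamma=1/(2\beta)$, (10) gives a constant $C_1$ such that
$$P:=1+C_1p^{1/2}-|\nabla p|^2\ge0\qquad\text{in }\Omega\cap\{t\ge\tau/2\}.$$

By (f), we may fix a cutoff $\zeta\in C_c^\infty(\{t>\tau/2\})$ equal to $1$ near $\Gamma\cap\{t\ge\tau\}$. For $\delta\le1$, let $\psi$ be $0$ on $[0,\delta/2]$, equal to $1$ on $[2\delta,\infty)$, and affine in between. Test the equation for $p$ with $\zeta\psi(p)$ and integrate by parts in space and time. Since $p$ and $\nabla p$ are bounded,
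$$\int\zeta\psi'(p)|\nabla p|^2+(\beta-1)\int\zeta\psi(p)\frac Pp\le C\,Y(\delta/2),\qquad Y(\delta):=1+\int_{\{p\ge\delta\}}\zeta p^{-1/2}.$$
On $\{\delta\le p<2\delta\}$ we have $\psi\ge1/3$, $\psi'=2/(3\delta)$ and $|\nabla p|^2+P\ge1$. Therefore
$$\int_{\{\delta\le p<2\delta\}}\zeta\le C\delta\,Y(\delta/2).\tag{19}$$

It follows that $Y(\delta)-Y(2\delta)\le C\delta^{1/2}Y(\delta/2)$. Inserting the trivial bound $Y(\delta)\le C\delta^{-1/2}$ gives $Y(2^{-k})\le C(1+k)$. Inserting this improved bound makes the increments summable, so $Y$ is bounded. Summing (19) over dyadic scales now gives
$$\int_{\{0<p<\delta\}}\zeta\le C\delta .$$

Take a maximal disjoint family of cylinders $Q_{r/2}(X_i)$, $i=1,\dots,N$, centred on $\Gamma\cap\{t\ge\tau\}$. The cylinders $Q_r(X_i)$ cover this set. By (3) and the Lipschitz bound, each $Q_{r/2}(X_i)$ meets $\{0<p<Cr\}$ in measure at least $cr^{n+2}$. Hence $Nr^{n+2}\le Cr$. This proves (g), and completes the proof of the theorem. ∎
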